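# GOE statistics on long boxes without transfer matrices or universality theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valkó and Virág proved that the eigenvalues of a weakly disordered Schrödinger operator on suitable long boxes converge to the Sine₁ process. We give a short proof. Dirichlet's approximation theorem and Sylvester's law of inertia reduce the operator to a Gaussian matrix. One Gaussian integral compares the eigenvalues of that matrix with those of the GOE. The only random matrix results we use concern the GOE itself. The proof works for every edge weight and all but countably many energies in the free spectrum.

## 1. The theorem and its background

Let $A_n$ be the adjacency matrix of the path with $n$ vertices. For $r>0$, the weighted adjacency matrix of the $m\times n$ box is
$$H_{m,n}=rA_m\otimes I+I\otimes A_n .$$
A *noise with bound $\kappa$* is a random diagonal matrix $V=\operatorname{diag}(v_{xy})_{x\le m,\,y\le n}$ such that:

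- the entries are real and uncorrelated, with mean $0$, variance $1$ and $\mathbb E|v_{xy}|^3\le\kappa$;
- the $n$ slices $(v_{xy})_{x\le m}$ are independent.

Independent entries are the main example.

We write $\operatorname{spec}X$ for the eigenvalues of $X$, with multiplicity, viewed as a point configuration. Convergence in law, written $\Rightarrow$, refers to the vague topology. It can be checked either on joint counts in bounded intervals or on Laplace functionals [10, Theorem 16.16]. We normalize Sine₁ to have intensity one.

**Theorem 1.** *Fix $r>0$. For all but countably many $\lambda\in(-2-2r,\,2+2r)$ there are integers $m_\nu,n_\nu$ and positive numbers $\sigma_\nu,\gamma_\nu$, with*
$$m_\nu\to\infty,\qquad n_\nu/m_\nu\to\infty,\qquad \sigma_\nu^2n_\nu\to0,$$
*such that, for every sequence of noises $V_\nu$ with a common bound,*
$$\operatorname{spec}\big(\gamma_\nu(H_{m_\nu,n_\nu}+\sigma_\nu V_\nu-\lambda I)\big)\Rightarrow \mathrm{Sine}_1 .$$

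### Previous results

Valkó and Virág [1, Theorem 1, made precise in Section 5] proved this convergence for independent entries, $0<r<1$ and almost every $|\lambda|<2-2r$. For $r=1$ they proved it along a sequence of energies. Their proof has three main parts:

1. a diffusion limit for products of transfer matrices;
2. a passage to zeros of random analytic functions;
3. bulk universality for the resulting Gaussian matrix, from the local semicircle law and the relaxation of Dyson Brownian motion of Erdős, Yau and Yin [3].

Sadel and Virág [2] extended the result to every $r>0$ and almost every $|\lambda|<2+2r$, for i.i.d. slices with $6+\varepsilon$ moments. They prove a further diffusion limit, which handles exponentially growing directions, and then use the same universality step. Sadel [8] treats other graphs and a deformed Laplacian. I know of no proof for the boxes $H_{m,n}$ other than those of [1, 2].

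### What is new

The main contribution is the proof. Parts 1 and 2 are replaced by a short lemma of linear algebra (Lemma 2) and the ordinary central limit theorem. Part 3 is replaced by a direct argument, given in full in Section 4. No transfer matrices, stochastic calculus, local laws or universality theorems are used.

Theorem 1 contains the Sine₁ theorems of both [1] and [2]. It has the energy range of [2] under the third-moment hypothesis of [1]. Section 5, which is not needed for Theorem 1, obtains Sine₁ on *square* boxes at energies tending to the spectral edge.

We do not reprove the separate results of [1, 2] on strips of fixed width at critical disorder $\sigma\asymp n^{-1/2}$. Our disorder is smaller than critical by a logarithmic factor.

Three ideas are kept from [1]: letting $n\to\infty$ before $m\to\infty$, excluding resonant energies by analyticity, and using a Gaussian shift to average over the energy. Comparing eigenvalue laws by a random rotation and a second moment is a method used for spiked matrices by Montanari, Reichman and Zeitouni [7].

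### The two facts about the GOE that we use

Let $\mathcal S_k$ be the space of real symmetric $k\times k$ matrices with inner product $\frac12\operatorname{tr}XY$. The coordinates $X_{ab}$ $(a<b)$ and $X_{aa}/\sqrt2$ are orthonormal. The GOE matrix $G$ is the standard Gaussian vector of $\mathcal S_k$. For $X\in\mathcal S_k$ put
$$\xi(X)=\tfrac{\sqrt k}{\pi}\operatorname{spec}X .$$

**(F1) Bulk limit.** For each fixed $b\in\mathbb R$, $\xi(G+bI)\Rightarrow\mathrm{Sine}_1$ as $k\to\infty$. See, for example, [4, Theorem 1], where the intensity is normalized to $1/2\pi$. This fact is also used in [1].

**(F2) Dyson's Pfaffian formula** ([5, §7.8.1], [6, §1.2]). Sine₁ is translation invariant. Its correlation functions are $\rho_p(x_1,\dots,x_p)=\big(\det[Q(x_i-x_j)]_{i,j\le p}\big)^{1/2}$, where
$$Q(x)=\begin{pmatrix}S(x)&\int_0^xS-\frac12\operatorname{sgn}x\\ S'(x)&S(x)\end{pmatrix},\qquad S(x)=\frac{\sin\pi x}{\pi x}.$$
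We use only that $Q$ is bounded and tends to $0$ at $\pm\infty$.

## 2. Reduction to two propositions

Partition $\{1,\dots,k\}$ into blocks of size one or two, and let $P$ be the orthogonal projection of $\mathcal S_k$ onto the block diagonal matrices. A centred Gaussian vector $K\in\mathcal S_k$ is a *modified GOE* if, for some such partition, its covariance operator is
$$I+C,\qquad\text{where}\quad C=PCP,\quad \|C\|\le 5/8 .$$
Throughout, $\zeta$ is a standard normal variable independent of everything else, and
$$M=m+1,\qquad N=n+1,\qquad e_j=2r\cos\frac{\pi j}{M},\qquad J=\{1\le j\le m:\ |\lambda-e_j|<2\}.$$

**Proposition A.** *Fix $r>0$. For all but countably many $\lambda$, the following holds for every even $m$ with $k=|J|\ge1$. There are a modified GOE $K\in\mathcal S_k$ and an infinite set of lengths $n$ along which, with $g=N\log^2N$,*
$$\operatorname{spec}\big(g(H_{m,n}-\lambda I)+\sqrt{MN}\,V\big)\Rightarrow\operatorname{spec}(K+\zeta I)\tag{1}$$
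*for every sequence of noises with a common bound.*

**Proposition B.** *For any sequence of modified GOE matrices $K$ of sizes $k\to\infty$, we have $\xi(K+\zeta I)\Rightarrow\mathrm{Sine}_1$.*

**Proof of Theorem 1.** Since $|\lambda|<2+2r$, the interval $(\lambda-2,\lambda+2)$ meets $(-2r,2r)$. Hence $k=|J|\to\infty$ as $m\to\infty$.

Fix a metric for convergence in law, and multiply both sides of (1) by $\sqrt k/\pi$. Because (1) holds for every sequence of noises with bound $m$, it holds uniformly over such noises. So for each large even $m$ we can choose $n\ge e^m$ for which the two laws are within $1/m$ for all noises with bound $m$.

Put $\gamma=g\sqrt k/\pi$ and $\sigma=\sqrt{MN}/g$. Then $\sigma^2n\le M/\log^4N\to0$. Any fixed bound $\kappa$ is eventually below $m$, so Proposition B finishes the proof. ∎

## 3. Proof of Proposition A

We choose $n$ so that $k$ eigenvalues of $H_{m,n}$ almost coincide with $\lambda$. The noise then acts essentially through its compression to their eigenvectors. The following lemma makes this precise.

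**Lemma 2.** *Consider a sequence of real symmetric matrices $D+W$ whose index sets contain a fixed finite set $J$. Here $D=\operatorname{diag}(d_\alpha)$ is deterministic and $\mathbb EW_{\alpha\beta}^2\le4$. Suppose that*
$$\varepsilon:=\max_{\alpha\in J}|d_\alpha|\to0,\qquad \delta:=\sum_{\alpha\notin J}\frac1{|d_\alpha|}\to0,\tag{2}$$
*and that the $J\times J$ submatrix $W_J$ converges in law to a matrix $X$ with a density on $\mathcal S_{|J|}$. Then $\operatorname{spec}(D+W)\Rightarrow\operatorname{spec}X$.*

*Proof.* Let $\Theta$ be diagonal, with entries $1$ on $J$ and $|d_\alpha|^{-1/2}$ off $J$. For fixed $t\in\mathbb R$ define $\Delta$ by
$$\Theta(D+W-tI)\Theta=\Big[(W_J-tI)\oplus\operatorname{diag}(\operatorname{sgn}d_\alpha)_{\alpha\notin J}\Big]+\Delta .$$
Bounding the contribution of $W$ to $\Delta$ by its Hilbert–Schmidt norm gives
$$\mathbb E\|\Delta\|\le\varepsilon+|t|\delta+2\big(2|J|\delta+\delta^2\big)^{1/2}\to0 .$$

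All eigenvalues of the bracketed matrix have modulus at least $\min\{1,\operatorname{dist}(t,\operatorname{spec}W_J)\}$. This quantity converges in law to an almost surely positive variable. So, with probability tending to one, adding $\Delta$ does not change the number of negative eigenvalues. On that event, Sylvester's law of inertia gives
$$\#\{\text{eigenvalues of }D+W\text{ below }t\}=\#\{\text{eigenvalues of }W_J\text{ below }t\}+\#\{\alpha\notin J:d_\alpha<0\}.$$

The last term does not depend on $t$. Therefore $D+W$ and $W_J$ have the same counts in any fixed finite list of intervals $[s,t)$, with probability tending to one. The counts for $W_J$ converge jointly in law to those for $X$. ∎

**Step 1: the energy.** For $|\lambda-e_j|<2$ define $q_j(\lambda)\in(0,\pi)$ by $\lambda=e_j+2\cos q_j$. Let $w$ be a nonzero integer vector. The function $\sum_{j:w_j\ne0}w_jq_j(\lambda)$ is real analytic on its domain, an open interval.

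If this interval is nonempty, the function is not constant. Indeed, the $e_j$ are distinct, so exactly one of the derivatives $q_j'=-(4-(\lambda-e_j)^2)^{-1/2}$ in the sum blows up at the right endpoint. The function therefore takes values in $2\pi\mathbb Z$ at only countably many $\lambda$.

Discard these $\lambda$, and the points $e_j\pm2$, for all $m$ and $w$. For the remaining energies,
$$\sum_{j\in J}w_jq_j\notin2\pi\mathbb Z\qquad\text{for all } w\in\mathbb Z^J\setminus\{0\}.\tag{3}$$
In Steps 2 and 3, $r$, $\lambda$ and $m$ are fixed, and implicit constants may depend on them.

**Step 2: the length.** By Dirichlet's simultaneous approximation theorem, there are infinitely many $N$ for which integers $l_j$ exist with
$$|Nq_j/\pi-l_j|\le N^{-1/k}\qquad(j\in J).$$
Let $N\to\infty$ through these values. Eventually $1\le l_j\le n$.

An orthonormal eigenbasis of $H_{m,n}$ is given by the *modes*
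$$\psi_{jl}(x,y)=\frac2{\sqrt{MN}}\sin\frac{\pi jx}M\sin\frac{\pi ly}N,\qquad 1\le j\le m,\quad 1\le l\le n .$$
In this basis the matrix on the left of (1) is $D+W$, where
$$d_{jl}=g\Big(e_j+2\cos\frac{\pi l}N-\lambda\Big),\qquad W_{\alpha\beta}=\sqrt{MN}\sum_{x,y}v_{xy}\psi_\alpha(x,y)\psi_\beta(x,y).\tag{4}$$
Since $\psi_\alpha^2\le4/(MN)$, we have $\mathbb EW_{\alpha\beta}^2\le4$.

Identify $j\in J$ with the mode $(j,l_j)$. For $j\in J$ we have $0<q_j<\pi$, so, uniformly in $l$,
$$|d_{jl}|=2g\,\big|\cos(\pi l/N)-\cos q_j\big|\asymp|l-Nq_j/\pi|\,\log^2N .$$
For $j\notin J$ we have $|d_{jl}|\ge(|\lambda-e_j|-2)\,g$, and the first factor is positive. Summing a harmonic series, we get
$$\varepsilon=O(N^{-1/k}\log^2N),\qquad\delta=O(1/\log N).$$
Thus (2) holds.

**Step 3: the limit of $W_J$.** For modes $\alpha_i=(a_i,b_i)$,
$$\mathbb E\,W_{\alpha_1\alpha_2}W_{\alpha_3\alpha_4}=U_M(a_1,\dots,a_4)\,U_N(b_1,\dots,b_4),\tag{5}$$
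where
$$U_L(a_1,\dots,a_4):=\frac4L\sum_{x=1}^{L-1}\prod_{i=1}^4\sin\frac{\pi a_ix}L=\frac14\sum_{s\in\{\pm1\}^4}s_1s_2s_3s_4\,\mathbf 1\Big\{\sum_i s_ia_i\in2L\mathbb Z\Big\}.$$
To see the last equality, extend the sum evenly to $\mathbb Z/2L\mathbb Z$ and write the sines as exponentials.

Take the four modes in $J$, and $N$ large. Since $\pi l_j/N\to q_j$, condition (3) shows that a sign pattern contributes to $U_N$ exactly when the signs attached to each distinct mode sum to zero. So:

- $U_N=3/2$ if all four modes are equal (six patterns);
- $U_N=1$ if they form two different pairs (four patterns);
- $U_N=0$ otherwise.

The same patterns contribute to $U_M(a,a,b,b)$. As $M$ is odd, the only others are $\pm(1,1,1,1)$ when $a+b=M$. Hence, for distinct $a,b\in J$,
$$\mathbb EW_{aa}^2=\tfrac94,\qquad \mathbb EW_{ab}^2=\mathbb EW_{aa}W_{bb}=1+\tfrac12\mathbf 1\{a+b=M\}.\tag{6}$$
All other covariances between entries on or above the diagonal vanish.

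The matrix $W_J$ is a sum of $n$ independent centred matrices, one for each slice. Each has third absolute moment $O(\kappa N^{-3/2})$. By Lyapunov's central limit theorem, $W_J$ converges in law to the centred Gaussian matrix $X$ with covariance (6).

Subtract from (6) the covariance of $\zeta I$, which equals $1$ for any two diagonal entries. What remains is
$$\mathbb EK_{aa}^2=\tfrac54,\qquad \mathbb EK_{aa}K_{bb}=\tfrac12\mathbf 1\{a+b=M\},\qquad\mathbb EK_{ab}^2=1+\tfrac12\mathbf 1\{a+b=M\}.$$
Partition $J$ into the pairs $\{a,M-a\}$ that it contains and singletons. This covariance is diagonal in the following orthonormal coordinates.

| Coordinate | Variance |
|---|---|
| $K_{ab}$, with $a,b$ in different blocks | $1$ |
| $K_{aa}/\sqrt2$, for a singleton $\{a\}$ | $5/8$ |
| $K_{ab}$, for a pair $\{a,b\}$ | $3/2$ |
| $(K_{aa}+K_{bb})/2$, for a pair | $7/8$ |
| $(K_{aa}-K_{bb})/2$, for a pair | $3/8$ |

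All variances are within $5/8$ of $1$. So $X$ has the law of $K+\zeta I$ for a modified GOE $K$, and in particular it has a density. Lemma 2 now proves Proposition A. ∎

*Remark.* The term $\mathbf 1\{a+b=M\}$ in (6) is omitted from the corresponding formula in Section 2 of the arXiv version of [1]. It is the reason we allow blocks of size two.

## 4. Proof of Proposition B

We first show that a spectral event that is rare for the GOE is also rare for $K$. We then show that a local statistic of the GOE, averaged over the shift $\zeta$, is nearly constant. The same must then be true for $K$, with the same constant.

**Lemma 3.** *There is an absolute constant $c_0$ such that, for every modified GOE $K\in\mathcal S_k$ and every measurable $h:\mathcal S_k\to[0,1]$ depending only on the spectrum,*
$$\mathbb E\,h(K)\le c_0\big(\mathbb E\,h(G)^2\big)^{1/2}.$$

*Proof.* For an orthogonal matrix $O$, let $C_O$ and $P_O$ be the conjugates of $C$ and $P$ by the isometry $X\mapsto OXO^T$. Let $\ell_O$ be the density of $OKO^T$ with respect to the law of $G$, and let $\ell$ be its average over a Haar distributed $O$. Then $\mathbb Eh(K)=\mathbb E[h(G)\ell(G)]$. By Cauchy–Schwarz, it suffices to bound $\mathbb E\ell(G)^2$.

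*The Gaussian integral.* The operator $\Sigma=(I+C)^{-1}+(I+C_O)^{-1}-I$ is positive definite, and $(I+C)\Sigma(I+C_O)=I-CC_O$. Using the rotation invariance of $G$ and integrating the product of Gaussian densities, we get
$$\mathbb E\,\ell(G)^2=\mathbb E_O\mathbb E_G\big[\ell_I(G)\ell_O(G)\big]=\mathbb E_O\det(I-CC_O)^{-1/2}.$$
For $p\ge1$,
$$\big|\operatorname{tr}(CC_O)^p\big|=\big|\operatorname{tr}\big[C(PP_O)C_O(P_OP)(CC_O)^{p-1}\big]\big|\le(25/64)^p\,\|PP_O\|_{\rm HS}^2 .$$
Summing the series for $\log\det$ gives
$$\det(I-CC_O)^{-1/2}\le\exp\Big(\frac\eta2\|PP_O\|_{\rm HS}^2\Big),\qquad\eta=\log\frac{64}{39}.$$
Note that $\eta<1/2$, because $(64/39)^2<2.7<e$.

*The overlap of the projections.* Extend $P$ and $P_O$ to all real $k\times k$ matrices. This can only increase $\|PP_O\|_{\rm HS}$. Computing in the basis of matrix units, with $A,B$ running over the blocks,
$$\|PP_O\|_{\rm HS}^2\le\sum_{A,B}\Big(\sum_{i\in A,\,j\in B}O_{ij}^2\Big)^2\le2\sum_{i=1}^k\sum_B\Big(\sum_{j\in B}O_{ij}^2\Big)^2 .$$
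Each row of $\sqrt k\,O$ is distributed as a uniform point $u$ on the sphere of radius $\sqrt k$. Write $|u_B|^2=\sum_{j\in B}u_j^2$. Convexity of the exponential, applied to the average over the $k$ rows, gives
$$\mathbb E\,\ell(G)^2\le\mathbb E\prod_B\exp\Big(\frac\eta k|u_B|^4\Big)\le\mathbb E\prod_B\Big(1+\frac1k|u_B|^4e^{\eta|u_B|^2}\Big).$$
The second inequality uses $e^y\le1+ye^y$ and $|u_B|^2\le k$.

The last product is a power series in the $u_j^2$ with nonnegative coefficients. A standard Gaussian vector $z\in\mathbb R^k$ can be written as $(|z|/\sqrt k)\,u$ with independent factors, and $\mathbb E(|z|^2/k)^p\ge1$ for all integers $p\ge0$. So replacing $u$ by $z$ does not decrease the expectation of any monomial.

After this replacement there are at most $k$ factors, and they are independent. Each has mean at most $1+c/k$, where $c=\mathbb E[Y^2e^{\eta Y}]$ and $Y$ is chi-squared with two degrees of freedom. This $c$ is finite because $\eta<1/2$. Hence $\mathbb E\ell(G)^2\le e^c$. ∎

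Fix a continuous, compactly supported $f\ge0$. For a configuration $\omega$ and an integer $T\geq1$, put
$$F(\omega)=\exp\Big(-\sum_{x\in\omega}f(x)\Big),\qquad F_T(\omega)=\frac1T\sum_{t=1}^TF(\omega+t).$$
Both functions are vaguely continuous and take values in $[0,1]$. Let $\Xi$ be the Sine₁ process and $\mu=\mathbb EF(\Xi)$.

The next lemma is the ergodicity of Sine₁. It is known (see [9] for a stronger statement), and we include the short proof.

**Lemma 4.** *As $T\to\infty$, $F_T(\Xi)\to\mu$ in $L^2$.*

*Proof.* By translation invariance, it suffices to show that $\mathbb EF(\Xi)F(\Xi+t)\to\mu^2$ as $t\to\infty$. Put $\phi=1-e^{-f}$. For large $t$ the supports of $\phi$ and $\phi(\cdot+t)$ are disjoint. Expanding the product over the points then gives
$$\mathbb EF(\Xi)F(\Xi+t)=\sum_{p,q\ge0}\frac{(-1)^{p+q}}{p!\,q!}\int\prod_{i\le p}\phi(x_i)\prod_{j\le q}\phi(y_j)\;\rho_{p+q}(x,\,y-t)\,dx\,dy .$$
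By (F2), $\rho_{p+q}(x,y-t)\to\rho_p(x)\rho_q(y)$. Hadamard's inequality gives $\rho_p\le(c_1p)^{p/2}$ for a constant $c_1$, which justifies both the expansion and dominated convergence. The limit is the square of the corresponding series for $\mu$. ∎

**Proof of Proposition B.** Define the spectral function
$$h(X)=\big|\mathbb E_\zeta F(\xi(X+\zeta I))-\mu\big| .$$
Translating $\xi(X+\zeta I)$ by $t$ amounts to replacing $\zeta$ by $\zeta+\pi t/\sqrt k$. This changes the law of $\zeta$ by at most $\pi t/\sqrt k$ in total variation. So replacing $F$ by $F_T$ in the definition of $h$ costs at most $\pi T/\sqrt k$. By Jensen's inequality,
$$\|h(G)\|_{L^2}\le\frac{\pi T}{\sqrt k}+\big\|F_T(\xi(G+\zeta I))-\mu\big\|_{L^2}.$$

Let $k\to\infty$ with $T$ fixed. By (F1), applied conditionally on $\zeta$, the right side tends to $\|F_T(\Xi)-\mu\|_{L^2}$. Letting $T\to\infty$ and using Lemma 4, we obtain $\|h(G)\|_{L^2}\to0$. Lemma 3 now gives
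$$\big|\mathbb EF(\xi(K+\zeta I))-\mu\big|\le\mathbb E\,h(K)\le c_0\|h(G)\|_{L^2}\to0 .$$
So the Laplace functionals converge to those of Sine₁. ∎

This completes the proof of Theorem 1.

## 5. A complement: square boxes

Problem 1 of [1] asks how small the aspect ratio can be. We do not answer this at a fixed energy. If the energy may tend to the spectral edge, the same proof works on squares.

**Proposition 5.** *Let $r=1$. There are $m_\nu\to\infty$, $\lambda_\nu\to4$ and positive numbers $\sigma_\nu\to0$ and $\gamma_\nu$ such that*
$$\operatorname{spec}\big(\gamma_\nu(H_{m_\nu,m_\nu}+\sigma_\nu V_\nu-\lambda_\nu I)\big)\Rightarrow\mathrm{Sine}_1$$
*for every sequence of noises with independent entries and a common bound.*

*Proof.* Fix an even $k$ and put $R=5^{k-1}$. By Jacobi's two-square theorem, the set $J=\{(j,l):j,l\ge1,\ j^2+l^2=R\}$ has $k$ elements. In (4) take $n=m$, $\lambda=4-\pi^2R/M^2$ and $g=M^3$, and let $m\to\infty$.

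For fixed $(j,l)$, Taylor's formula gives $d_{jl}=\pi^2M(R-j^2-l^2)+O(1/M)$. For $j^2+l^2\ge5R$, the inequality $2-2\cos\pi t\ge4t^2$ on $[0,1]$ gives $|d_{jl}|\ge2M(j^2+l^2)$. Thus (2) holds, with $\varepsilon=O(1/M)$ and $\delta=O(M^{-1}\log M)$.

Let $M>2\sqrt R$. For four modes $(a_i,b_i)\in J$, the covariance (5) vanishes unless some four vectors $(\pm a_i,\pm b_i)$ sum to zero. Four plane vectors of equal length with sum zero form two opposite pairs, as in Zygmund's argument [11]. So the modes must be equal in pairs.

Distinct modes of $J$ differ in both coordinates. Hence (6) holds without the indicator term. Lyapunov's theorem, applied to the $m^2$ independent sites, gives $W_J\Rightarrow K+\zeta I$, where $K$ is a modified GOE with singleton blocks.

Apply Lemma 2. Then let $k\to\infty$ using Proposition B, choosing $m\geq R$ large enough for each $k$, as in Section 2. The resulting parameters are $\sigma=M^{-2}$ and $\gamma=M^3\sqrt k/\pi$. ∎
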